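\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fH}{\mathfrak{H}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\TL}{TL}

\title[Trigonal Jacobians and Milnor fibers]{Trigonal Jacobians in the Milnor fibers of hyperplane arrangements}
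\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which Hodge structures occur, up to Tate twist, in the cohomology of Milnor fibers of reduced complex hyperplane arrangements. We prove that these Hodge structures are closed under tensor products, and that they include every simple factor of the first cohomology of every trigonal curve. In particular, they include those of all curves of genus at most four and all abelian varieties of dimension at most three. The main step finds the monodromy of an arbitrary triple cover of the line in the cohomology of a linear family of arrangements.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a central arrangement of $n$ distinct hyperplanes in $\C^d$, cut out by a product $Q$ of $n$ linear forms. Its \emph{Milnor fiber} $F_\cA = \{Q = 1\}$ is a cyclic cover of degree $n$ of the complement of $\cA$ in $\bP^{d-1}$. The cohomology of the complement is generated by logarithmic forms \cite{Brieskorn}, so it is of Tate type. The mixed Hodge structure of $F_\cA$ is much richer, and it has mostly been studied through numerical invariants. Budur and Saito showed that the Hodge spectrum is combinatorial \cite{BudurSaito}, and Dimca and Lehrer investigated the equivariant Hodge--Deligne polynomial \cite{DimcaLehrer}. In degree one, Xie, Yu and Zheng recently proved that the monodromy eigenvalues of an essential line arrangement have order at most five \cite{XieYuZheng}. In higher degrees, Denham and Suciu found torsion of every prime order \cite{DenhamSuciu}.

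Here we consider the Hodge structures themselves. Realization spaces of matroids are universal \cite{Mnev}, and Belkale and Brosnan used this to show that graph hypersurfaces have essentially arbitrary motives \cite{BelkaleBrosnan}. It is natural to ask whether the Milnor fibers of arrangements are universal too. The curves that one sees directly in this setting are the abelian covers of $\bP^1$, whose periods are the hypergeometric integrals of \cite{DeligneMostow}. A general trigonal curve of genus at least three has no nontrivial automorphisms, so it is not of this kind. We show that its Jacobian appears nevertheless.

\subsection{Statement of main results}

All varieties are complex and all Hodge structures are rational.

\begin{definition}
A simple Hodge structure $V$ \emph{occurs} in a mixed Hodge structure $M$ if some Tate twist of $V$ is a subquotient of $M$. We call $V$ a \emph{Milnor Hodge structure} if it occurs in $H^*(F_\cA, \Q)$ for some central arrangement $\cA$ of distinct hyperplanes.
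\end{definition}

\begin{question}
\label{question}
Is every simple Hodge structure that occurs in the cohomology of a smooth projective variety a Milnor Hodge structure?
\end{question}

We do not settle Question \ref{question} in general, and we do not know its answer for a general curve of genus five. We answer it for all curves of gonality at most three and for their products.

Our first result removes the constraint that all hyperplanes carry the same weight. By an \emph{abelian cover} of a variety we mean a torsor under a finite abelian group. It need not be connected.

\begin{theorem}
\label{tensortheorem}
A simple Hodge structure is a Milnor Hodge structure if and only if it occurs in the cohomology of an abelian cover of the complement of an affine hyperplane arrangement. Every simple summand of a tensor product of Milnor Hodge structures is a Milnor Hodge structure.
\end{theorem}

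\begin{remark}
The closest earlier construction is the polarization of Denham and Suciu \cite{DenhamSuciu}, which also trades multiplicities for distinct hyperplanes. It tensors the cohomology with that of several punctured lines, which changes the Hodge structure. Our construction introduces only a Tate twist.
\end{remark}

The following is our main result.

\begin{theorem}
\label{maintheorem}
Let $C$ be a smooth connected projective curve. Suppose that $C$ has a nonconstant map to $\bP^1$ whose monodromy group embeds in $S_3^k \times A$, for some $k \geq 0$ and some finite abelian group $A$. Then every simple summand of $H^1(C, \Q)$ is a Milnor Hodge structure.
\end{theorem}

\begin{corollary}
\label{maincorollary}
Let $X$ be a product of smooth projective curves of gonality at most three and abelian varieties of dimension at most three. Then every simple summand of $H^*(X, \Q)$ is a Milnor Hodge structure. In particular, this holds for every curve of genus at most four.
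\end{corollary}

To prove Theorem \ref{maintheorem}, we show that the local system of any triple cover of the line is a subquotient of the cohomology of abelian covers in a linear family of arrangements. Katz obtained such a description for rigid local systems \cite{Katz}, but the local system of a triple cover with many branch points is not rigid. We start instead from Lawrence's homological construction of Temperley--Lieb representations \cite{Lawrence}, which is closely related to the geometric realization of conformal blocks in \cite{Ramadas, Belkale}. At a sixth root of unity, the Temperley--Lieb algebra maps to a finite Heisenberg algebra, on which braids act through a symplectic group over $\F_3$. This is due to Jones \cite{Jones}; see also \cite{GoldschmidtJones}. That action records the braiding of simply branched triple covers. We recover a given cover by moving a small pair of extra branch points around its branch locus. We then collapse the pair to a point, and check that each piece of the limit again comes from an arrangement.

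\section{Preliminaries}

We collect what we need about variations of Hodge structure, Temperley--Lieb algebras, and configuration spaces. By a \emph{constituent} of a representation, a local system, or a mixed Hodge structure, we mean a composition factor.

\subsection{Variations of Hodge structure}

All mixed Hodge structures below are graded polarizable. Thus the dual of a constituent is a Tate twist of that constituent. By Poincar\'e duality, the same simple Hodge structures occur in $H^*(Y,\Q)$ and in $H^*_c(Y,\Q)$ when $Y$ is smooth. A rational local system with finite monodromy is regarded as a polarizable variation of type $(0,0)$.

The next fact is a special case of Saito's theory \cite{Saito}.

\begin{fact}
\label{saitofact}
Let $\pi \colon Y \to B$ be a morphism to a smooth curve, and suppose that all $R^i\pi_!\Q$ are local systems. Then they underlie admissible variations of mixed Hodge structure, with stalks $H^i_c(Y_x, \Q)$. The compactly supported cohomology of an admissible variation carries a functorial mixed Hodge structure, compatible with long exact sequences, Gysin maps, and the Leray spectral sequence of $\pi$.
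\end{fact}

We also use the semisimplicity theorem and the theorem of the fixed part \cite{Deligne, Schmid}.

\begin{fact}
\label{delignefact}
A polarizable variation of Hodge structure of geometric origin on a smooth curve is semisimple as a local system, and its invariant sections form a constant subvariation. Every subvariation is a direct summand.
\end{fact}

\subsection{Temperley--Lieb algebras}

Let $q \neq 0,-1$. The algebra $\TL_n(q)$ is generated by idempotents $e_1, \dots, e_{n-1}$ subject to
\[
e_i e_{i \pm 1} e_i = \frac{q}{(1+q)^2}\, e_i, \qquad e_i e_j = e_j e_i \quad \text{for } |i-j| > 1.
\]
The assignment $\sigma_i \mapsto 1 - (1+q)e_i$ makes each $\TL_n(q)$-module a representation of the braid group $B_n$. For $0 \leq m \leq n/2$, let $S_m(q)$ be the standard module, which is the Specht module of the partition $(n-m,m)$. It is defined over $\C[q^{\pm 1}, (1+q)^{-1}]$. For each complex value of $q$, every simple $\TL_n(q)$-module is a quotient of some $S_m(q)$. See for example \cite{GrahamLehrer}.

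\subsection{Configuration spaces}

Let $\Conf_n \subset \C^n$ be the space of ordered $n$-tuples of distinct points. Its fundamental group is the pure braid group $P_n$. Let
\[
p \colon \Conf_{n+m} \to \Conf_n, \qquad (z_1, \dots, z_n, t_1, \dots, t_m) \mapsto (z_1, \dots, z_n).
\]
This is a locally trivial fibration, and we write $X_{n,m}$ for its fiber. Let $L_q$ be the rank one local system on $\Conf_{n+m}$ with monodromy $1$ around $z_i = z_j$, monodromy $q$ around $t_a = z_i$, and monodromy $q^{-2}$ around $t_a = t_b$. The following theorem is from \cite{Lawrence}; see also \cite{Bigelow}.

\begin{theorem}[Lawrence]
\label{lawrencetheorem}
Over the field $\C(q)$, the restriction of $S_m(q)$ to $P_n$ is a subquotient of $H_m(X_{n,m}, L_q)$.
\end{theorem}

Other conventions replace $q$ by $q^{-1}$, or twist by a character whose values are powers of $q$. These changes can be absorbed in $L_q$, and they play no role below.

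\section{Abelian covers and Milnor fibers}

In this section we prove Theorem \ref{tensortheorem}. Let $\ell_0, \dots, \ell_k$ be pairwise nonproportional nonzero linear forms on $\C^{d+1}$, and let $U \subset \bP^d$ be the complement of the hyperplanes that they define. Let $N \geq 2$, and let $\zeta$ be a primitive $N$th root of unity. Let $m_0, \dots, m_k$ be positive integers whose sum is divisible by $N$, and let $L$ be the rank one $\Q(\zeta)$-local system on $U$ with monodromy $\zeta^{m_i}$ around $\ell_i = 0$.

\begin{proposition}
\label{embedding}
There is a central arrangement $\cA$ of distinct hyperplanes such that, for all $j$, there is an injection of mixed Hodge structures
\[
H^j(U, L)(-1) \hookrightarrow H^{j+2}(F_\cA, \Q).
\]
\end{proposition}

\begin{proof}
Because $U$ is affine, we may assume that $j \leq d$. Set $s = d+2$. On the vector space with coordinates $x_0, \dots, x_d, y_1, \dots, y_s, z$, let $\cA$ consist of the hyperplanes
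\begin{align*}
\ell_i(x) &= cz && \text{for } 0 \leq i \leq k \text{ and } c \in \{1, \dots, m_i\},\\
y_a &= cz && \text{for } 1 \leq a \leq s \text{ and } c \in \{1, \dots, N\}.
\end{align*}
These are distinct, and their number is divisible by $N$. Let $M$ be the projective complement of $\cA$, and let $L'$ be the rank one $\Q(\zeta)$-local system on $M$ with monodromy $\zeta$ around every hyperplane. As a rational local system, $L'$ is a summand of the pushforward of $\Q$ along $F_\cA \to M$. Thus $H^*(M, L')$ is a summand of $H^*(F_\cA, \Q)$.

The hyperplane $z = 0$ does not belong to $\cA$. Let $K$ be its intersection with $M$. Then
\[
K = \{\ell_i(x) \neq 0,\ y_a \neq 0\} \cong U \times (\C^\times)^s.
\]
The monodromy of $L'|_K$ is $\zeta^{m_i}$ around $\ell_i = 0$ and is trivial around $y_a = 0$. Hence $L'|_K$ is the pullback of $L$, and $H^j(U, L)$ is a summand of $H^j(K, L')$.

Setting $z = 1$ identifies $M \setminus K$ with the product of an arrangement complement in $\C^{d+1}$ and $s$ copies of $\C \setminus \{1, \dots, N\}$. On each of these $s$ factors the local system is nontrivial, so it has no $H^0$. By the K\"unneth formula, $H^i(M \setminus K, L') = 0$ for $i < s$. Since $j+1 < s$, the Gysin sequence
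\[
H^{j+1}(M \setminus K, L') \to H^j(K, L')(-1) \to H^{j+2}(M, L')
\]
gives the required injection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensortheorem}]
A Milnor fiber is an abelian cover of an affine arrangement complement, which gives one implication. Conversely, let $Y \to U$ be an abelian cover of such a complement. The pushforward of $\Q_Y$ is a sum of trivial local systems and local systems $L$ as above. The trivial ones contribute only Tate Hodge structures, which occur in $H^0(F_\cA,\Q)$ for any nonempty $\cA$. Proposition \ref{embedding} applies to the others.

A product of two abelian covers of arrangement complements is again such a cover. The statement about tensor products therefore follows from the K\"unneth formula.
\end{proof}

\section{Local systems of arrangement type}

Let $\Sigma \subset \C$ be finite, and let $B = \C \setminus \Sigma$. By a \emph{linear family} over $B$, we mean the complement $U$ of an affine hyperplane arrangement in $\C \times \C^r$, with $r \geq 0$, such that the first projection is a topologically locally trivial fibration of $U$ onto $B$.

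\begin{definition}
A complex local system on $B$ is \emph{of arrangement type} if each of its constituents is a constituent of some $R^i\pi_!\C$, where $\pi \colon Y \to B$ is the projection from an abelian cover $Y$ of a linear family.
\end{definition}

If $L$ is a rank one local system of finite order on a linear family $\pi \colon U \to B$, then $L$ is a summand of the pushforward from an abelian cover. So each $R^i\pi_!L$ is of arrangement type. Taking $r = 0$ shows that every character of $\pi_1(B)$ of finite order is of arrangement type.

\begin{lemma}
\label{closure}
Local systems of arrangement type are closed under subquotients, extensions, tensor products, duals, and enlarging $\Sigma$.
\end{lemma}

\begin{proof}
The first two claims hold by definition. The fiber product over $B$ of two linear families is a linear family, and the fiber product of their abelian covers is an abelian cover of it. So the K\"unneth formula gives the third claim. By Fact \ref{saitofact}, each $R^i\pi_!\Q$ has a filtration with polarizable, hence self-dual, graded pieces. This gives the fourth claim. For the last, add hyperplanes $x = a$ to the linear family.
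\end{proof}

The main result of this section passes from local systems to Hodge structures.

\begin{proposition}
\label{integration}
Let $W$ be a rational local system on $B$ with finite monodromy, and suppose that $W \otimes \C$ is of arrangement type. Then every constituent of $H^1_c(B, W)$ is a Milnor Hodge structure.
\end{proposition}

\subsection{Proof of Proposition \ref{integration}}

We begin with the graded pieces of a direct image. Let $\pi \colon Y \to B$ be an abelian cover of a linear family, let $\cV = R^i\pi_!\Q$, and let $\cG = \Gr^W_w \cV$.

\begin{lemma}
\label{gradedpiece}
All constituents of $H^1_c(B, \cG)$, and all constituents of the stalks $\cG_x$, are Milnor Hodge structures.
\end{lemma}

\begin{proof}
The fiber $Y_x$ is an abelian cover of an arrangement complement. By Theorem \ref{tensortheorem}, the constituents of $\cV_x = H^i_c(Y_x, \Q)$ are Milnor Hodge structures, and so are those of $\cG_x$.

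A local system on $B$ has compactly supported cohomology only in degrees $1$ and $2$. The Leray spectral sequence therefore degenerates, and $H^1_c(B, \cV)$ is a subquotient of $H^{i+1}_c(Y, \Q)$. For the same reason, $H^1_c(B, W_w\cV)$ injects into $H^1_c(B, \cV)$. So its constituents are Milnor Hodge structures, again by Theorem \ref{tensortheorem}. Now consider the exact sequence
\[
H^1_c(B, W_w\cV) \to H^1_c(B, \cG) \to H^2_c(B, W_{w-1}\cV).
\]
The Gysin map of a point $x \in B$ presents the last term as a quotient of $(W_{w-1}\cV)_x(-1)$, whose constituents are Milnor Hodge structures. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{integration}]
We may assume that $W$ is irreducible. By hypothesis, $W \otimes \C$ shares a constituent with $\cG \otimes \C$ for some $\cG$ as above. By Fact \ref{delignefact},
\[
H = H^0(B, W^\vee \otimes \cG)
\]
is nonzero, and it is a Hodge substructure of $W_x^\vee \otimes \cG_x$. The latter is a sum of copies of $\cG_x$. By Lemma \ref{gradedpiece}, the constituents of $H$, and therefore those of $H^\vee$, are Milnor Hodge structures.

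Evaluation gives a nonzero morphism of variations $W \to H^\vee \otimes \cG$. It is injective because $W$ is irreducible, and it splits by Fact \ref{delignefact}. Thus $H^1_c(B, W)$ is a summand of $H^\vee \otimes H^1_c(B, \cG)$. We conclude by Lemma \ref{gradedpiece} and Theorem \ref{tensortheorem}.
\end{proof}

\section{Braids and three-colorings}

Let $n \geq 2$. We say that a complex representation of $P_n$ is \emph{of Selberg type} if each of its constituents is a constituent of some $R^ip_!L$. Here $p \colon \Conf_{n+m} \to \Conf_n$ is the projection, and $L$ is a rank one local system of finite order.

The group $B_n$ acts on the set $\F_3^n$ of \emph{colorings}. The generator $\sigma_i$ fixes all entries except the $i$th and $(i+1)$th, on which it acts by
\[
(c_i, c_{i+1}) \mapsto (2c_i - c_{i+1}, c_i).
\]
This action commutes with adding a constant to all entries. Let $\Col_n = \F_3^n / \F_3(1, \dots, 1)$, and let $\C[\Col_n]$ be the associated permutation representation.

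\begin{proposition}
\label{colorings}
There is a representation $\fH$ of $P_n$ of Selberg type such that $\C[\Col_n]$ is a subrepresentation of $\fH^{\otimes 2} \otimes (\fH^\vee)^{\otimes 2}$.
\end{proposition}

\subsection{Proof of Proposition \ref{colorings}}

We first specialize Lawrence's theorem.

\begin{lemma}
\label{specialization}
Let $q_0 \neq -1$ be a root of unity. Every finite dimensional $\TL_n(q_0)$-module is of Selberg type.
\end{lemma}

\begin{proof}
It is enough to treat $S_m(q_0)$. Let $O$ be the local ring of $\C[q]$ at $q_0$, and regard $L_q$ as a local system of $O$-modules. Let $\Lambda$ be the quotient of the finitely generated module $H_m(X_{n,m}, L_q)$ by its torsion. It is a $P_n$-stable lattice in the homology with coefficients in $\C(q)$. By Theorem \ref{lawrencetheorem}, it induces a stable lattice in $S_m(q)$ whose reduction at $q_0$ is a subquotient of $\Lambda \otimes_O \C$.

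By the Brauer--Nesbitt theorem, the constituents of the reduction of a stable lattice do not depend on the lattice. So each constituent of $S_m(q_0)$, as a representation of $P_n$, is a constituent of $\Lambda \otimes_O \C$. The universal coefficient theorem shows that $\Lambda \otimes_O \C$ is a subquotient of $H_m(X_{n,m}, L_{q_0})$. By Poincar\'e duality, this last representation is the monodromy of $R^mp_!L_{q_0}$, and $L_{q_0}$ has finite order.
\end{proof}

We now recall Jones's representation, with the short computations that we need. Let $\omega = e^{2\pi i/3}$. Let $\fH$ be the $\C$-algebra with generators $u_1, \dots, u_{n-1}$ and relations
\[
u_i^3 = 1, \qquad u_{i+1}u_i = \omega\, u_i u_{i+1}, \qquad u_i u_j = u_j u_i \quad \text{for } |i-j| > 1.
\]
It is a twisted group algebra, with basis $u^v = u_1^{v_1} \cdots u_{n-1}^{v_{n-1}}$ for $v \in \F_3^{n-1}$. We set $v_0 = v_n = 0$, and we define
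\[
e_i = \tfrac{1}{3}(1 + u_i + u_i^2), \qquad g_i = 1 + (\omega - 1)e_i.
\]

\begin{lemma}
\label{heisenberg}
The elements $e_i$ define a homomorphism $\TL_n(-\omega) \to \fH$, under which $\sigma_i \mapsto g_i$. Conjugation by $g_i$ takes the line $\C u^v$ to the line $\C u^{v'}$, where
\[
v'_i = v_i + v_{i-1} - v_{i+1}, \qquad v'_k = v_k \quad \text{for } k \neq i.
\]
\end{lemma}

\begin{proof}
For $j \in \F_3$, let $\epsilon_j$ be the spectral idempotent of $u_i$ with eigenvalue $\omega^j$, so that $e_i = \epsilon_0$. Let $y = u^v$ and $c = v_{i-1} - v_{i+1}$. Then $u_i y = \omega^c y u_i$, and hence
\[
y \epsilon_j = \epsilon_{j+c}\, y.
\]
In particular $e_i u_k^{\pm 1} e_i = 0$ when $|k - i| = 1$, which gives $e_i e_k e_i = \frac{1}{3} e_i$. For $q = -\omega$ we have $q/(1+q)^2 = \frac{1}{3}$ and $1 - (1+q)e_i = g_i$. This proves the first claim.

Next, $g_i = \sum_j \omega^{1 - j^2} \epsilon_j$. Since $-2 = 1$ in $\F_3$,
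\[
g_i y g_i^{-1} = \sum_j \omega^{j^2 - (j+c)^2}\, y \epsilon_j = \omega^{-c^2} \sum_j \omega^{cj}\, y \epsilon_j = \omega^{-c^2}\, y u_i^c.
\]
This proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{colorings}]
Let $B_n$ act on $\fH$ by left multiplication through $\sigma_i \mapsto g_i$. By Lemmas \ref{specialization} and \ref{heisenberg}, this representation is of Selberg type.

Let $\fH^{\mathrm{ad}}$ be $\fH$ with the action by conjugation. Left multiplication embeds $\fH^{\mathrm{ad}}$ in $\End(\fH) = \fH \otimes \fH^\vee$. By Lemma \ref{heisenberg}, the representation $\fH^{\mathrm{ad}}$ permutes the lines $\C u^v$. The diagonal matrices in $\End(\fH^{\mathrm{ad}})$ therefore form a copy of the permutation representation $\C[\F_3^{n-1}]$ of the action $v \mapsto v'$.

It remains to identify this with $\C[\Col_n]$. The differences $d_k = c_{k+1} - c_k$ are coordinates on $\Col_n$. In these coordinates, $\sigma_i$ acts by
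\[
d_{i-1} \mapsto d_{i-1} - d_i, \qquad d_{i+1} \mapsto d_{i+1} + d_i,
\]
and it fixes the other $d_k$. Hence the pairing $\sum_k v_k d_k$ is invariant, and $\Col_n$ is the dual of $\F_3^{n-1}$ as an $\F_3[B_n]$-module. The Fourier transform gives $\C[\Col_n] \cong \C[\F_3^{n-1}]$.
\end{proof}

\begin{remark}
\label{orientation}
Replacing each $\sigma_i$ by its inverse gives an isomorphic action on $\Col_n$, as one sees by changing the sign of every other $d_k$. So our conventions for orienting braids do not matter.
\end{remark}

\section{Collapsing clusters of points}
\label{clustersection}

Let $\Sigma \subset \C$ be finite and nonempty, and let $B = \C \setminus \Sigma$. Choose $\varepsilon > 0$ so that the closed discs of radius $2\varepsilon$ around the points of $\Sigma$ are disjoint. Choose $R$ so that they all lie in $\{|x| < R\}$, and set
\[
B' = \{x \in \C \mid |x| < R \text{ and } |x - a| > 2\varepsilon \text{ for all } a \in \Sigma\}.
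\]
The inclusion $B' \subset B$ is a homotopy equivalence, and we use it to identify local systems on the two spaces.

Let $D_t$ denote the closed disc of radius $\varepsilon$ around $t$. For $x \in B'$, the discs $D_x$ and $D_a$, with $a \in \Sigma$, are disjoint. Fix finitely many points in the interior of each $D_a$. Together with the two moving points $x \pm \varepsilon/2$, they define a map
\[
z \colon B' \to \Conf_n.
\]

\begin{proposition}
\label{clusters}
The pullback along $z$ of a representation of Selberg type is of arrangement type.
\end{proposition}

\subsection{Proof of Proposition \ref{clusters}}

We begin with the configurations that avoid the discs. For $r \geq 0$, set
\begin{align*}
U_r &= \{(x, t) \in B \times \Conf_r \mid t_b \notin \Sigma \cup \{x\} \text{ for all } b\},\\
U'_r &= \{(x, t) \in B' \times \Conf_r \mid t_b \notin D_x \cup \textstyle\bigcup_{a \in \Sigma} D_a \text{ for all } b\}.
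\end{align*}
We write $\pi$ for each projection to the coordinate $x$.

\begin{lemma}
\label{outside}
If $L'$ is a rank one local system of finite order on $U'_r$, then each $R^i\pi_!L'$ is of arrangement type.
\end{lemma}

\begin{proof}
The space $U_r$ is a linear family over $B$, and $U'_r \to B'$ is also a locally trivial fibration. The open inclusion $U'_r \subset U_r$ is a homotopy equivalence on bases and on fibers, and therefore on total spaces. Thus $L'$ is the restriction of a rank one local system $L$ of finite order on $U_r$. By Poincar\'e duality on the fibers, the inclusion induces an isomorphism from $R^i\pi_!L'$ to $(R^i\pi_!L)|_{B'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{clusters}]
Let $L$ be a rank one local system of finite order on $\Conf_{n+m}$. Let $\pi \colon X \to B'$ be the pullback of $p$ along $z$. By base change, $z^*R^ip_!L = R^i\pi_!L$, so it suffices to show that the latter is of arrangement type.

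A point of $X$ consists of a point $x \in B'$ and distinct points $t_1, \dots, t_m$ avoiding $z(x)$. Partition $X$ according to which of the discs $D_x$ and $D_a$, if any, contains each $t_b$. The locus where at least $j$ of the $t_b$ lie in the discs is closed. The locus where exactly $j$ do is a topological disjoint union of parts of this partition. By the long exact sequences for $R\pi_!$ and Lemma \ref{closure}, it is enough to prove the claim for a single part $X'$.

Suppose that $r$ of the points lie outside the discs on $X'$. Subtracting $x$ from the points in $D_x$ gives a homeomorphism
\[
X' \cong Z \times U'_r
\]
over $B'$. Here $Z$ is a product of configuration spaces of closed punctured discs, and it does not depend on $x$. Both factors are connected. So $L|_{X'}$ is an external product $L_Z \boxtimes L'$ of rank one local systems of finite order, and the K\"unneth formula gives
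\[
R^i\pi_!(L|_{X'}) \cong \bigoplus_{j} H^j_c(Z, L_Z) \otimes R^{i-j}\pi_!L'.
\]
Each $H^j_c(Z, L_Z)$ is a finite dimensional vector space, since $Z$ is semialgebraic and locally compact. The proposition now follows from Lemma \ref{outside}.
\end{proof}

\section{Triple covers of the line}

In this section we prove Theorem \ref{maintheorem} and Corollary \ref{maincorollary}. As before, let $B = \C \setminus \Sigma$ with $\Sigma$ finite.

\begin{proposition}
\label{triplecovers}
Let $f \colon T \to B$ be a three-sheeted covering space, not necessarily connected. Then $f_*\C$ is of arrangement type.
\end{proposition}

\begin{proof}
By Lemma \ref{closure}, we may remove from $\Sigma$ the points where the local monodromy is trivial. If none remain, then $f_*\C$ is trivial and we are done. Otherwise we use the notation of Section \ref{clustersection}.

The monodromy of $T$ around each $a \in \Sigma$ is a transposition or a product of two transpositions. Choose one or two points in the interior of $D_a$ accordingly. Modify $T$ over $D_a$ so that it is branched exactly at these points, with a transposition at each. Call the result $T_0$. It agrees with $T$ outside the discs $D_a$. The chosen points, together with $x \pm \varepsilon/2$, define a map $z \colon B' \to \Conf_n$.

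Fix the base point $* = R + 2\varepsilon$, and label the fiber of $T$ over $*$ by $\F_3$. For $c \in \F_3$, let $r_c$ be the transposition of $\F_3$ that fixes $c$. Consider three-sheeted covers of $\C \setminus z(x)$ that have a transposition at each point of $z(x)$ and a labeled fiber over $*$. After a choice of standard generators for the fundamental group, their isomorphism classes are the tuples $(r_{c_1}, \dots, r_{c_n})$. As the branch points move, these tuples change by the Hurwitz action. Since
\[
r_c\, r_{c'}\, r_c = r_{2c - c'},
\]
this is the action on colorings, up to the convention discussed in Remark \ref{orientation}. Translating the labels adds a constant to the coloring. Thus the covers, taken up to translation of labels, form a covering space $\mathcal{C} \to B'$ whose monodromy is the pullback of $\Col_n$ along $z$.

We now define a map $T|_{B'} \to \mathcal{C}$. Let $P$ be a point of $T$ over $x \in B'$. Over $D_x$, the cover $T_0$ consists of three disjoint sheets. Keep the sheet that contains $P$. Cut the other two along the segment joining $x \pm \varepsilon/2$, and reglue them crosswise. The resulting cover is a point of $\mathcal{C}$ over $x$, and it depends continuously on $P$. So we have a map of covering spaces.

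This map is injective. To see this, choose the standard generators so that the paths to $x \pm \varepsilon/2$ run in parallel and the other paths avoid $D_x$. The coloring attached to $P$ is then $(c, b, b)$. Here $c$ is a nonempty tuple that does not depend on $P$, and $b$ is the label of the sheet of $P$, transported to $*$ along the parallel paths. The three points over $x$ give the three values of $b$. Because $c$ is nonempty, the three colorings are distinct modulo constants.

It follows that $f_*\C$ is a sub-local system of $z^*\C[\Col_n]$. By Proposition \ref{colorings}, it is a sub-local system of
\[
(z^*\fH)^{\otimes 2} \otimes (z^*\fH^\vee)^{\otimes 2},
\]
where $\fH$ is of Selberg type. By Proposition \ref{clusters} and Lemma \ref{closure}, it is of arrangement type.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Let $f \colon C \to \bP^1$ be the given map, and let $G \subset S_3^k \times A$ be its monodromy group. Choose $\Sigma$ so that $f$ is unramified over $B$, and set $C^\circ = f^{-1}(B)$.

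Every irreducible complex representation of $G$ is a constituent of the restriction of an irreducible representation of $S_3^k \times A$. Such a representation is a tensor product of a character and of two-dimensional representations of some of the factors $S_3$. The character pulls back to a local system of arrangement type, because it has finite order. Each two-dimensional representation is a summand of the permutation representation on three letters, so its pullback is of arrangement type by Proposition \ref{triplecovers}. By Lemma \ref{closure}, the local system $f_*\C$ on $B$ is of arrangement type.

Proposition \ref{integration} now shows that every constituent of
\[
H^1_c(B, f_*\Q) = H^1_c(C^\circ, \Q)
\]
is a Milnor Hodge structure. Since $H^1(C, \Q)$ is a quotient of $H^1_c(C^\circ, \Q)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincorollary}]
A map to $\bP^1$ of degree at most three has monodromy group contained in $S_3$, and every curve of genus at most four admits such a map. A simple abelian variety of dimension at most three is isogenous to an indecomposable principally polarized one, which is the Jacobian of a curve of genus at most three \cite{OortUeno}. By Theorem \ref{maintheorem}, every simple summand of $H^1(X, \Q)$ is therefore a Milnor Hodge structure. The ring $H^*(X, \Q)$ is generated by $H^1(X, \Q)$ and by Tate classes. So Theorem \ref{tensortheorem} finishes the proof.
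\end{proof}

\begin{remark}
The number three enters only through Lemma \ref{heisenberg}. The analogous idempotents in a Heisenberg algebra of exponent $N$ satisfy the Temperley--Lieb relations with $q + q^{-1} = N - 2$, and such a $q$ is not a root of unity when $N \geq 5$. The work of Rowell and Wenzl on orthogonal quantum groups \cite{RowellWenzl} suggests a route to other dihedral groups, which we have not pursued. We know no substitute for Proposition \ref{colorings} that applies to general covers of degree four or more.
\end{remark}

\end{document}
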